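\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}
\title[Leibniz Algebras and Adjoined Units]{Leibniz Algebras, Adjoined Units,
and Reductive Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kinyon and Weinstein that the
skew-symmetrized product of a Leibniz algebra extends to a Lie-Yamaguti
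structure and is the projected bracket on a reductive complement in a Lie
algebra. Once a unit is adjoined, the Leibniz identity itself becomes the
required decomposition of the commutator of two left multiplications. We deduce
the statement for arbitrary enveloping Lie algebras from this one formula.
\end{abstract}
\maketitle

\section{Introduction}

Skew-symmetrizing the product of a Leibniz algebra $\E$ gives a bracket which
usually violates the Jacobi identity; the Courant bracket is the best known
example. Kinyon and Weinstein \cite{KW} proved that this bracket is nevertheless
a projection of a Lie bracket onto a reductive complement of a subalgebra, and
that together with the ternary product $-\frac14(x\cdot y)\cdot z$ it makes $\E$
a Lie-Yamaguti algebra. The aim of this note is to show that their theorem is a
rewriting of the Leibniz identity.

Lie-Yamaguti algebras go back to Nomizu's study \cite{No} of torsion and
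curvature on reductive homogeneous spaces, and to Yamaguti's axioms \cite{Ya} for
those tensors. We know of two proofs that Leibniz algebras provide examples. In
the original one, $\E$ is mapped equivariantly to an auxiliary Lie algebra $\h$,
the graph of half this map is placed in the semidirect product $\h\ltimes\E$, and
the bracket of two points of the graph is resolved into components. The axioms
then come from a general property of reductive decompositions, which is left to
the reader. The second proof, due to Issa \cite{Is} and presented in twisted form
by Gaparayi and Issa \cite{GI}, writes the ternary product as a skew-symmetrized
associator and checks the axioms in turn, using the Akivis identity. It does not
produce a Lie algebra; for that one must add Yamaguti's construction and verify
its Jacobi identity.

Our starting point is an old idea from Jordan theory, found in work of Jacobson
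\cite{Ja} and Schafer \cite{Sc}: the derivations and the multiplication operators
of a unital Jordan algebra span a Lie algebra, and evaluation at the unit
separates the two kinds of operator. A nonzero Leibniz algebra has no unit, but
we may adjoin one. The enlarged algebra is not Leibniz, and this failure is what
we need. If the product is first halved, the left multiplications satisfy
\[
[L_x,L_y]=L_{\frac12(x\cdot y-y\cdot x)}+(\text{a derivation}),
\]
and this formula is the Leibniz identity with one term added and subtracted.

The realization on a reductive complement (Theorem \ref{thm:reductive}) and the
Lie-Yamaguti structure (Theorem \ref{thm:LY}) are read off from the formula. No
quotient, semidirect product, graph or Akivis identity is used for them. The
Jacobi identity is automatic, since the bracket is a commutator, and the ternary
product appears without being guessed. In Theorem \ref{thm:envelope} we pass to
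all the enveloping Lie algebras of \cite{KW}. Together these three theorems give
the central result of that paper in full, namely its Theorems 2.6 and 2.9 and
Proposition 5.2, and their proofs rely on no cited result.

The original proof is not long, and we claim a shorter route to the theorem, not
a new Lie algebra. Ours is a faithful representation of the algebra
$\Der(\E)\ltimes\E$ of \cite[Proposition 2.5]{KW}. What we have not found in
earlier work is the use of an adjoined unit to obtain the Lie algebra, the
complement and both operations in one step. In the last section we note how
little of the Leibniz identity this step requires.

\section{Leibniz algebras}\label{sec:leibniz}

We work over a field $\K$ of characteristic different from $2$, with no
restriction on dimensions. (Any commutative ring containing $\frac12$ would do.)
A decomposition $\g=\h\oplus\m$ of a Lie algebra is \emph{reductive} if
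$[\h,\h]\subseteq\h$ and $[\h,\m]\subseteq\m$.

\begin{definition}
A \emph{Leibniz algebra} is a vector space $\E$ with a bilinear product such that
\begin{equation}\label{eq:leibniz}
x\cdot(y\cdot z)-y\cdot(x\cdot z)=(x\cdot y)\cdot z .
\end{equation}
Equivalently, each map $\lambda(x):z\mapsto x\cdot z$ belongs to the Lie algebra
$\Der(\E)$ of derivations. The \emph{skew-symmetrized product} is
$\br{x,y}=\frac12(x\cdot y-y\cdot x)$.
\end{definition}

Halve the product of $\E$ and adjoin a unit, obtaining $\A=\K\one\oplus\E$. Left
multiplication by $x\in\E$ in $\A$ is the operator
\[
L_x\one=x,\qquad L_xz=\tfrac12\,x\cdot z\quad(z\in\E).
\]
We extend every $D\in\Der(\E)$ to $\A$ by $D\one=0$. In particular
$\lambda(x)\one=0$. Then, in $\gl(\A)$,
\begin{align}
[D,L_x]&=L_{Dx},\label{eq:DL}\\
[L_x,L_y]&=L_{\br{x,y}}+\tfrac14\lambda(y\cdot x).\label{eq:LL}
\end{align}
Indeed, both sides of \eqref{eq:DL} send $\one$ to $Dx$, and they agree on $\E$
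because $D$ is a derivation. Both sides of \eqref{eq:LL} send $\one$ to
$\br{x,y}$, and on $z\in\E$ the equation, multiplied by $4$, reads
\[
x\cdot(y\cdot z)-y\cdot(x\cdot z)=(x\cdot y-y\cdot x)\cdot z+(y\cdot x)\cdot z,
\]
which is \eqref{eq:leibniz}.

By \eqref{eq:DL} and \eqref{eq:LL}, the operators $D+L_x$ are closed under
commutators. Since $(D+L_x)\one=x$, such an operator determines $x$, and hence
$D$. Writing $L_\E=\{L_x\mid x\in\E\}$, we have proved the following.

\begin{theorem}\label{thm:reductive}
For every Leibniz algebra $\E$, the space $\Der(\E)\oplus L_\E$ is a Lie
subalgebra of $\gl(\A)$, and this decomposition is reductive. The map
$x\mapsto L_x$ is a linear isomorphism of $\E$ onto $L_\E$, and the projection of
$[L_x,L_y]$ to $L_\E$ along $\Der(\E)$ is $L_{\br{x,y}}$.
\end{theorem}

\begin{example}
Let $\E=\gl(V)\oplus V$ with $(X,u)\cdot(Y,v)=([X,Y],Xv)$. On
$\A=\K\oplus\gl(V)\oplus V$ we have
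\[
L_{(X,u)}=\begin{pmatrix}0&0&0\\ X&\frac12\,\mathrm{ad}\,X&0\\ u&0&\frac12X
\end{pmatrix}.
\]
The first column of the commutator of two such matrices gives the omni-Lie
bracket $([X,Y],\frac12(Xv-Yu))$ of \cite{KW}.
\end{example}

\section{Lie--Yamaguti structures}\label{sec:LY}

Below, $\sum$ stands for the sum over cyclic permutations of $x,y,z$.

\begin{definition}
A \emph{Lie-Yamaguti algebra} is a vector space with a bilinear operation
$\br{\cdot,\cdot}$ and a trilinear operation $\{\cdot,\cdot,\cdot\}$ such that:
\begin{enumerate}
\item[(LY1)] $\br{x,y}=-\br{y,x}$;
\item[(LY2)] $\{x,y,z\}=-\{y,x,z\}$;
\item[(LY3)] $\sum\bigl(\br{\br{x,y},z}+\{x,y,z\}\bigr)=0$;
\item[(LY4)] $\sum\{\br{x,y},z,u\}=0$;
\item[(LY5)] each map $\{x,y,\cdot\}$ is a derivation of the bilinear operation;
\item[(LY6)] each map $\{x,y,\cdot\}$ is a derivation of the trilinear operation.
\end{enumerate}
\end{definition}

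Let $\Delta(x,y)=\frac14\lambda(y\cdot x)$ be the last term of \eqref{eq:LL}, and
put $\{x,y,z\}=\Delta(x,y)z$. The other two terms of \eqref{eq:LL} are
skew-symmetric in $x$ and $y$, so $\Delta$ is too. Thus (LY1) and (LY2) hold, and
$\Delta(x,y)=-\frac14\lambda(x\cdot y)$.

Next, following Nomizu and Yamaguti, we split the Jacobi identity into
components. By \eqref{eq:DL} and \eqref{eq:LL},
\[
0=\sum[[L_x,L_y],L_z]
 =\sum L_{\br{\br{x,y},z}+\{x,y,z\}}+\sum\Delta(\br{x,y},z).
\]
The component in $L_\E$ gives (LY3), and the component in $\Der(\E)$ gives (LY4).

Finally, as in \cite{GI}, $\Delta(x,y)$ is a derivation of the Leibniz product,
and therefore of every multilinear operation built from that product. This gives
(LY5) and (LY6), and we have the second half of the theorem.

\begin{theorem}\label{thm:LY}
Every Leibniz algebra is a Lie-Yamaguti algebra under
\[
\br{x,y}=\tfrac12(x\cdot y-y\cdot x),\qquad
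\{x,y,z\}=-\tfrac14(x\cdot y)\cdot z .
\]
\end{theorem}

The formulas show that this structure is preserved by all homomorphisms of
Leibniz algebras.

\section{Enveloping Lie algebras}

Kinyon and Weinstein allow other Lie algebras in place of $\Der(\E)$. We now
check that all of them are governed by \eqref{eq:LL}.

\begin{definition}[\cite{KW}]
Suppose that a Lie algebra $\h$ acts on $\E$ by derivations, and that
$f:\E\to\h$ is a linear map with
\[
f(\xi x)=[\xi,f(x)],\qquad f(x)y=x\cdot y\qquad(\xi\in\h,\ x,y\in\E).
\]
Let $\g=\h\ltimes\E$, with bracket
$[(\xi,x),(\eta,y)]=([\xi,\eta],\xi y-\eta x)$. Then $(\g,\h,f)$ is an
\emph{enveloping Lie algebra} of $\E$.
\end{definition}

We identify $\h$ with $\h\times\{0\}$, and write $\pi_\E(\xi,x)=x$ and
$\sigma(x)=(\frac12f(x),x)$. Part (1) below amounts to unwinding the definition,
and we do this as in \cite{KW}.

\begin{theorem}\label{thm:envelope}
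Let $\E$ be a Leibniz algebra.
\begin{enumerate}
\item If $\M\subseteq\ker\lambda$ is an ideal containing all squares $x\cdot x$,
and $q:\E\to\h=\E/\M$ is the quotient map, then $(\h\ltimes\E,\h,q)$ is an
enveloping Lie algebra.
\item For every enveloping Lie algebra $(\g,\h,f)$, the decomposition
$\g=\h\oplus\sigma(\E)$ is reductive, and
\[
\pi_\E[\sigma(x),\sigma(y)]=\br{x,y}.
\]
The $\h$-component $\delta(x,y)$ of $[\sigma(x),\sigma(y)]$ satisfies
$[\delta(x,y),\sigma(z)]=\sigma(\{x,y,z\})$. Thus the decomposition induces the
Lie-Yamaguti structure of Theorem \ref{thm:LY}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Squares vanish in $\E/\M$, so there \eqref{eq:leibniz} is the Jacobi
identity. The rule $q(x)y=x\cdot y$ is well defined because $\lambda(\M)=0$, and
it is an action by derivations by \eqref{eq:leibniz}. Lastly,
$q(q(x)y)=q(x\cdot y)=[q(x),q(y)]$.

(2) The graph $\sigma(\E)$ is a complement to $\h$, and
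$[\xi,\sigma(x)]=\sigma(\xi x)$ because $f$ is equivariant. Let $\rho(\xi,x)$ be
the operator on $\A$ with $\one\mapsto x$ and $z\mapsto\xi z$. The commutator of
$\rho(\xi,x)$ and $\rho(\eta,y)$ sends $\one$ to $\xi y-\eta x$ and $z$ to
$[\xi,\eta]z$, so $\rho$ is a representation of $\g$. It takes $\h$ into
$\Der(\E)$ and $\sigma(x)$ to $L_x$. Hence it takes the two components of
$[\sigma(x),\sigma(y)]$ to the two terms on the right of \eqref{eq:LL}. That is,
the component in $\sigma(\E)$ is $\sigma(\br{x,y})$, and $\delta(x,y)$ acts on
$\E$ as $\Delta(x,y)$.
\end{proof}

\begin{remark}
The complements $\{(sf(x),x)\}$, $s\in\K$, of \cite{KW} need no separate
treatment. Applying (2) to the Leibniz product $2s\,x\cdot y$ and the map $2sf$
gives the operations $2s\br{x,y}$ and $-s^2(x\cdot y)\cdot z$.
\end{remark}

\section{Further Questions}

Take any algebra $(\E,*)$, adjoin a unit, and put
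$\Delta(x,y)=[L_x,L_y]-L_{x*y-y*x}$. The arguments of \S\ref{sec:leibniz} and
\S\ref{sec:LY} give a reductive decomposition and a Lie-Yamaguti structure, with
bracket $x*y-y*x$, as soon as every $\Delta(x,y)$ is a derivation. Besides
Leibniz algebras, with $x*y=\frac12x\cdot y$, this covers two classical cases.
For a Jordan algebra the bracket vanishes and one obtains a Lie triple system.
For a left-symmetric algebra $\Delta$ vanishes and one obtains the usual affine
representation of its Lie algebra. It would be interesting to have an intrinsic
description of the Lie-Yamaguti algebras which arise from such a product $*$.

\end{document}
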